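\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Homogeneous Lagrangian foliations via eigenvectors]{Homogeneous Lagrangian foliations\\on complex space forms via eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D12; Secondary 53C12, 53C35, 57S20}
\keywords{Homogeneous Lagrangian foliation, complex space form, commuting matrices, horocycle foliation}

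\begin{abstract}
We give a short proof of the classification of homogeneous Lagrangian foliations on complex space forms, due to D\'iaz-Ramos, Dom\'inguez-V\'azquez and Hashinaga. It rests on two facts: commuting matrices have a common eigenvector, and a proper complex submanifold cannot contain a Lagrangian one.
\end{abstract}

\maketitle

\section{Introduction}

Consider a K\"ahler manifold $M$ of complex dimension $n\geq 1$, with complex structure $J$ and K\"ahler form $\omega$. Its \emph{Lagrangian} submanifolds are those of real dimension $n$ on which $\omega$ restricts to zero. When a connected Lie group acts on $M$ by holomorphic isometries and every orbit is Lagrangian, the orbits are said to form a \emph{homogeneous Lagrangian foliation}. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Hashinaga~\cite{DDH} determined these foliations when $M$ is a complex space form, that is, one of $\CP^n$, $\C^n$ and $\CH^n$. The purpose of this note is to derive their result from elementary linear algebra.

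\begin{maintheorem}
Up to holomorphic congruence, the only homogeneous Lagrangian foliations on complex space forms other than $\CH^1$ are the Lagrangian affine subspace foliations on $\C^n$ and the Lagrangian horocycle foliations on $\CH^n$. On $\CH^1$ there is, besides the horocycle foliation, exactly one more, formed by a geodesic and its equidistant curves.
\end{maintheorem}

The leaves of a \emph{Lagrangian affine subspace foliation} are the translates of a Lagrangian linear subspace of $\C^n$. For the hyperbolic example, let $\g{g}_\alpha\cong\C^{n-1}$ and $\g{g}_{2\alpha}\cong\R$ be the positive restricted root spaces of $\g{su}(1,n)$, and let $\g{l}\subset\g{g}_\alpha$ be a Lagrangian subspace. The orbits of the connected group with Lie algebra $\g{l}\oplus\g{g}_{2\alpha}$ form a \emph{Lagrangian horocycle foliation}; explicit matrices are given in \S\ref{subsec:chn}. The exception $\CH^1$ does not appear in the statement of the theorem in~\cite{DDH}, but the proof given there assumes $n\geq2$ in the hyperbolic case.

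The main difficulty in~\cite{DDH} is to exclude rotational components from the acting group, which is known to be abelian. On $\C^n$ this is done with a weight decomposition, following Di~Scala~\cite{Di02}, and a series of dimension estimates. On $\CH^n$ it takes the conjugacy theory of Borel subalgebras, bracket computations in two separate cases, and the diagonalization of an auxiliary self-adjoint operator. The hyperbolic examples also occur in two longer classifications. One is that of homogeneous polar foliations, by Berndt and D\'iaz-Ramos~\cite{BD}, recently extended to all noncompact symmetric spaces of rank one in~\cite{DL}. The other is that of maximal abelian subalgebras of $\g{su}(p,q)$, by del Olmo, Rodr\'iguez, Winternitz and Zassenhaus~\cite{ORWZ}; for $\g{su}(1,n)$, the corresponding groups and their Lagrangian orbits were studied by Quiroga-Barranco and Vasilevski~\cite{QV}. We use none of these results.

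Instead, we regard $M$ as an open subset of $\CP^n$, so that the Lie algebra of the acting group becomes a commuting family of matrices on $\C^{n+1}$. Such a family has many invariant subspaces. On the other hand, no proper invariant projective subspace can meet $M$, because it would contain a Lagrangian orbit (Lemma~\ref{lemma:key}). Comparing these two facts shows at once that the matrices are nilpotent, except on $\CH^1$, and so there are no rotational components to analyze.

The reduction to abelian groups, the treatment of $\CP^n$, and the verification of the hyperbolic example are essentially those of~\cite{DDH}. The identity behind Lemma~\ref{lemma:key} is the familiar reason why a Lagrangian orbit gives an open orbit of the complexified group, as in the work of Bedulli and Gori~\cite{BG}. Sorting eigenvectors by the sign of a Hermitian form is also classical, see~\cite{CG,ORWZ}. Our contribution is to observe that Lemma~\ref{lemma:key} replaces the structure theory and the computations in both noncompact cases.

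Section~\ref{sec:prelim} sets up the matrix models and proves the two facts about Lagrangian orbits that we need. The Main Theorem is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We recall the projective models of the space forms (in \S\ref{subsec:models}), describe the horocycle foliations in matrix terms (in \S\ref{subsec:chn}), and then turn to arbitrary actions with Lagrangian orbits (in \S\ref{subsec:actions}).

\subsection{The projective models}\label{subsec:models}\hfill

Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$. We write $[z]\in\CP^n$ for the line spanned by $z\neq0$, and a star for the conjugate transpose. As a complex manifold, each space form $M$ is an open subset of $\CP^n$, and its holomorphic isometries are the projective transformations induced by the following matrix group $G$, which acts with finite kernel.
\begin{enumerate}[(a)]
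\item For $M=\CP^n$, we have $G=\s{SU}(n+1)$.
\item For $M=\C^n=\{[z]:z_n\neq0\}$, we have $G=\s{U}(n)\ltimes\C^n$. Its Lie algebra consists of the matrices
\begin{equation}\label{eq:euclidean}
\begin{pmatrix}A&b\\0&0\end{pmatrix},\qquad A\in\g{u}(n),\ b\in\C^n.
\end{equation}
\item For $M=\CH^n=\{[z]:\langle z,z\rangle<0\}$, where
\[
\langle z,w\rangle=z_0\bar w_n+z_1\bar w_1+\dots+z_{n-1}\bar w_{n-1}+z_n\bar w_0,
\]
we have $G=\s{SU}(1,n)$, the special unitary group of this Hermitian form.
\end{enumerate}
We denote the Lie algebra of $G$ by $\g{g}$. A connected Lie group of holomorphic isometries has the same orbits as a connected Lie subgroup of $G$, so it suffices to consider such subgroups. They are not assumed to be closed.

\subsection{The complex hyperbolic space}\label{subsec:chn}\hfill

A nonzero vector $z$ is called negative, null or positive according to the sign of $\langle z,z\rangle$. The form has exactly one negative square, so the orthogonal complement of a positive vector contains a negative vector. The group $G$ acts doubly transitively on the null lines, which make up the ideal boundary of $\CH^n$. In particular, any two linearly independent null vectors span a plane containing a negative vector, since this is true of $e_0$ and $e_n$.

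The conditions $\langle Xz,w\rangle+\langle z,Xw\rangle=0$ and $\operatorname{tr}X=0$ that define $\g{g}$ show that the elements $X\in\g{g}$ with $Xe_0=0$ are the matrices
\begin{equation}\label{eq:hyperbolic}
\begin{pmatrix}0&-u^*&it\\0&A&u\\0&0&0\end{pmatrix},\qquad A\in\g{su}(n-1),\ u\in\C^{n-1},\ t\in\R.
\end{equation}
Let $X(u,t)$ be this matrix when $A=0$. The matrices $X(u,t)$ form the Heisenberg algebra $\g{n}$, with bracket
\begin{equation}\label{eq:bracket}
[X(u,t),X(v,s)]=X(0,2\Imag v^*u).
\end{equation}
The positive root spaces of $\g{a}=\R\diag(1,0,\dots,0,-1)$ are $\g{g}_\alpha=\{X(u,0):u\in\C^{n-1}\}$ and $\g{g}_{2\alpha}=\{X(0,t):t\in\R\}$. The Iwasawa group $S$, with Lie algebra $\g{a}\oplus\g{n}$, is transitive on~$\CH^n$.

For completeness, we check that the horocycle foliations are Lagrangian. The tangent space at $o=[e_n-e_0]$ is $(e_n-e_0)^\perp$, where the metric and $\omega$ are constant multiples of the real and imaginary parts of $\langle\cdot,\cdot\rangle$. Projecting $X(u,t)(e_n-e_0)$ to this space, we see that $X(u,t)$ induces the tangent vector $(it/2,u,it/2)$. Thus the Hermitian structure that $\g{g}_\alpha$ inherits from $T_o\CH^n$ is the standard one of $\C^{n-1}$, up to scale, and the vectors induced by $X(u,t)$ and $X(v,s)$ have product $v^*u+ts/2$. If $\g{l}\subset\g{g}_\alpha$ is Lagrangian, this product is real on $\g{l}\oplus\g{g}_{2\alpha}$, so the orbit through $o$ is Lagrangian. As $\g{l}\oplus\g{g}_{2\alpha}$ is an ideal of $\g{a}\oplus\g{n}$, the group $S$ permutes the orbits transitively, and all of them are Lagrangian.

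\subsection{Actions with Lagrangian orbits}\label{subsec:actions}\hfill

From now on, $M$ is any complex space form, $H\subset G$ is a connected Lie subgroup whose orbits in $M$ are all Lagrangian, and $\g{h}\subset\g{g}$ is its Lie algebra. The first fact is standard; compare~\cite[Proposition~III.2.12]{A} and~\cite{DDH}.

\begin{proposition}\label{prop:abelian}
The matrices in $\g{h}$ commute with each other.
\end{proposition}

\begin{proof}
Let $\xi$, $\eta$ be the vector fields on $M$ induced by $X$, $Y\in\g{h}$. They preserve $\omega$, so $\iota_\eta\omega$ is closed. They are tangent to the orbits, so $\omega(\eta,\xi)=0$. By Cartan's formula,
\[
\iota_{[\xi,\eta]}\omega=\mathcal{L}_\xi(\iota_\eta\omega)=d\bigl(\omega(\eta,\xi)\bigr)=0.
\]
Hence $[\xi,\eta]=0$, and $[X,Y]=0$ because $G$ acts with finite kernel.
\end{proof}

Call a complex subspace $W\subset\C^{n+1}$ \emph{invariant} if $\g{h}W\subset W$. By commutativity, the kernel and the image of $X-\lambda\Id$ are invariant for all $X\in\g{h}$ and $\lambda\in\C$, and every nonzero invariant subspace contains a common eigenvector of $\g{h}$.

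\begin{lemma}\label{lemma:key}
If an invariant subspace $W$ contains a vector $z\neq 0$ with $[z]\in M$, then $W=\C^{n+1}$.
\end{lemma}

\begin{proof}
Since $H$ is connected, it preserves $W$. So the orbit $L$ through $p=[z]$ lies in the projective subspace $P(W)$. The tangent space $T_pP(W)$ is complex, and hence it contains $T_pL+JT_pL$, which equals $T_pM$ because $L$ is Lagrangian. Therefore $\dim_\C P(W)=n$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We apply Lemma~\ref{lemma:key} to each of the three models in turn.

\subsection{Homogeneous Lagrangian foliations on $\CP^n$}\hfill

A common eigenvector of $\g{h}$ spans an invariant line, which is a point of $M=\CP^n$. This contradicts Lemma~\ref{lemma:key}, so there is no such foliation.

\subsection{Homogeneous Lagrangian foliations on $\C^n$}\hfill

Write $X\in\g{h}$ as in~\eqref{eq:euclidean}, and suppose that $A$ has an eigenvalue $\lambda\neq0$. Then the image of $X-\lambda\Id$ is a proper invariant subspace. It contains $(X-\lambda\Id)e_n=(b,-\lambda)$, which represents a point of $M$, contrary to Lemma~\ref{lemma:key}. Thus the skew-Hermitian matrix $A$ has no nonzero eigenvalue, and so $A=0$.

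It follows that $H$ is the group of translations by a real subspace of $\C^n$. This subspace is the orbit of the origin, so it is Lagrangian.

\subsection{Homogeneous Lagrangian foliations on $\CH^n$}\hfill

Here Lemma~\ref{lemma:key} says that no proper invariant subspace contains a negative vector.

\begin{lemma}\label{lemma:null}
The common eigenvectors of $\g{h}$ are null. If $n\geq2$, they are all proportional.
\end{lemma}

\begin{proof}
If $e$ is a common eigenvector, then $\C e$ and $e^\perp$ are proper invariant subspaces. The first shows that $e$ is not negative, and the second that $e$ is not positive. Two independent common eigenvectors would therefore span an invariant plane containing a negative vector. This plane must be all of $\C^{n+1}$, which forces $n=1$.
\end{proof}

\begin{proposition}\label{prop:horocycle}
If the common eigenvectors of $\g{h}$ are all proportional, then $\g{h}$ is conjugate under $G$ to $\g{l}\oplus\g{g}_{2\alpha}$ for some Lagrangian subspace $\g{l}$ of $\g{g}_\alpha$.
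\end{proposition}

\begin{proof}
The common eigenvectors span a null line, which after conjugation is $\C e_0$. Let $X\in\g{h}$. Each eigenspace of $X$ contains a common eigenvector, and hence contains $e_0$. So $X$ has only one eigenvalue, and this is $0$ because $\operatorname{tr}X=0$. Thus $X$ is nilpotent and has the form~\eqref{eq:hyperbolic}. Its block $A$ is nilpotent and skew-Hermitian, so $A=0$. This proves that $\g{h}\subset\g{n}$.

Let $\g{l}$ be the projection of $\g{h}$ to $\g{g}_\alpha\cong\C^{n-1}$. Since $\g{h}$ is abelian, \eqref{eq:bracket} shows that $\g{l}$ is isotropic, so $\dim_\R\g{l}\leq n-1$. But $\g{h}\subset\g{l}\oplus\g{g}_{2\alpha}$, and $\dim_\R\g{h}\geq n$ because the orbits have dimension $n$. Hence $\g{l}$ is Lagrangian and $\g{h}=\g{l}\oplus\g{g}_{2\alpha}$.
\end{proof}

This settles the case $n\geq2$. It remains to consider $n=1$ when $\g{h}$ has two independent common eigenvectors. They are null, so after conjugation they are multiples of $e_0$ and $e_1$. Then $\g{h}$ consists of diagonal matrices, whence $\g{h}=\g{a}$. In the coordinate $-iz_0/z_1$, the space $\CH^1$ is the upper half-plane and $H$ is the group of dilations centered at $0$. Its orbits are a geodesic and its equidistant curves. Like all curves in a surface they are Lagrangian, and this foliation is not congruent to the horocycle foliation, which has no geodesic leaf. The Main Theorem is proved.\qed

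\end{document}
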